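\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title[Fano manifolds of complexity one]{Canonical metrics on Fano manifolds of complexity one\\
\footnotesize\rm Beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30 (Primary) 14J45, 32Q20 (Secondary)}
\keywords{T-variety, Fano variety, K\"ahler-Einstein metric, K\"ahler-Ricci soliton, Cox ring}

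\begin{document}
\begin{abstract}
A smooth Fano threefold with a 2-torus action always carries a K\"ahler-Ricci soliton, and it is K\"ahler-Einstein as soon as its Futaki character vanishes. We show that, for torus actions of complexity one, both statements fail in every dimension $n\geq 4$. We then sort the Fano manifolds with such an action by the largest exponents in the relations of their Cox rings. Without any bound on the dimension, exactly five types are compatible with a soliton, and exactly one of them forces its existence.
\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Wang and Zhu \cite{WZ}, every toric Fano manifold carries a K\"ahler-Ricci soliton. This soliton is K\"ahler-Einstein precisely when the Futaki character $F(X)$ vanishes. The next class to consider consists of the Fano manifolds of \emph{complexity one}, that is, the non-toric ones with an effective action of a torus $T$ of dimension $\dim X-1$.

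For threefolds the situation is understood. S\"u\ss\ \cite[Theorem~1.1]{Su} tabulated their Cox rings and Futaki characters and decided the K\"ahler-Einstein property in most cases; his list is complete by \cite{CPS}. Ilten and S\"u\ss\ \cite{IS} found a combinatorial criterion and settled the remaining cases. Together with the work of Cable and S\"u\ss\ \cite{CS}, this shows that the conclusion of Wang and Zhu holds for every threefold on the list. It fails for singular surfaces \cite{IS,CS}. In higher dimensions the criterion can be tested on any given manifold, and there are classifications for small Picard rank \cite{FHN}, but there is no complete list to run through.

Our aim is to determine how much of the three-dimensional picture survives in arbitrary dimension. The relations of the Cox ring of $X$ are linear relations between monomials in disjoint sets of variables \cite{HS}. Take the largest exponent in each monomial, and let $m_0\geq m_1\geq m_2$ be the three largest of these numbers. We call $(m_0,m_1,m_2)$ the \emph{type} of $X$. For instance, the quadric threefold $Q$, with relation $T_1T_2+T_3T_4+T_5^2$, has type $(2,1,1)$. Geometrically, the exponents are the orders of the finite isotropy groups along divisors.

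\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every $n\geq4$ there is an $n$-dimensional Fano manifold of complexity one with $F(X)=0$ which is K-unstable and carries no K\"ahler-Ricci soliton. For $n=4$, blow up the quadric fourfold in two non-collinear points, and then in the strict transform of a smooth quadric surface through both of them.
\item Fano manifolds of complexity one and arbitrary dimension behave as in the following table. Here ``sometimes'' means that both existence and non-existence occur.
\end{enumerate}
\begin{center}
\upshape
\begin{tabular}{lcc}
\toprule
Type & Soliton & $F(X)=0$ implies K\"ahler-Einstein\\
\midrule
$(2,2,2)$ & always & yes\\
\midrule
$(1,1,1)$ & sometimes & no\\
$(2,1,1)$ & sometimes & no\\
$(2,2,1)$ & sometimes & no\\
$(3,2,1)$ & sometimes & \\
\midrule
any other & never & \\
\bottomrule
\end{tabular}
\end{center}
The last row is not empty: the type $(3,1,1)$ occurs.
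\end{theorem}

Thus the theorem of Wang and Zhu extends to complexity one exactly up to dimension three. The first row of the table is known \cite{IS,CS}, and the other rows show that it cannot be extended to any further type. Our solitons of type $(3,2,1)$ come from an approximation argument. We do not know whether the Futaki character can vanish when $m_0\geq3$, which is why two entries are blank.

Several ingredients have precedents. Delcroix \cite{De1} obtained K-unstable Fano manifolds without solitons, starting in dimension five, by blowing up quadrics along subquadrics. Our fourfold is a variation of these, and it is also a Casagrande-Druel variety in the sense of \cite{CDFKM}. In \cite{De2} he observed that $Q$ and the threefold 2.29 lose their stability for suitable weight functions. Realizing weights by fibre bundles is a well-known device, see \cite{AJL}. The analysis of fixed points in Section~\ref{sec:mult} is modelled on arguments of Nill \cite{Ni} and \O bro \cite{Ob} for toric Fano varieties.

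Section~\ref{sec:comb} fixes the combinatorial description and studies fixed points. In Section~\ref{sec:stab} we recall the stability criterion, derive an obstruction from an inequality of Ball, and construct bundles with controlled stability. Section~\ref{sec:mult} deals with exponents greater than two. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and a limit argument is deferred to the appendix.

\section{Combinatorial description}\label{sec:comb}
Throughout, $X$ is a complex Fano manifold of complexity one and dimension $n$. We write $M$ for the character lattice of $T$ and $N$ for its dual.

\subsection*{Divisorial polytopes}
We recall some facts from \cite{PS,Su,IS}, with the normalization of \cite[Section~2]{CS}. The rational quotient $\pi\colon X\dashrightarrow\PP^1$ is given by a pencil with \emph{members} $F_P=\sum\mu(D)D$, $P\in\PP^1$. Let $m_P$ be the largest multiplicity $\mu(D)$ in $F_P$. A member is \emph{trivial} if it is a prime divisor, and \emph{multiple} if $m_P>1$. The non-trivial members correspond to the monomials in the relations of the Cox ring, and the multiplicities to the exponents \cite{HS}. Since $X$ is not toric, there are at least three of them.

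A semi-invariant rational function has the form $f\chi^u$ with $f\in\CC(\PP^1)$ and $u\in M$. Each component $D$ of $F_P$ has a vertex $v_D\in\frac1{\mu(D)}N$ such that
\begin{equation}\label{eq:ord}
\ord_D(f\chi^u)=\mu(D)\bigl(\ord_Pf+\langle u,v_D\rangle\bigr).
\end{equation}
Distinct components of $F_P$ have distinct vertices. The other invariant prime divisors are called horizontal. Along them $f\chi^u$ has order $\langle u,\rho\rangle$ for certain $\rho\in N$. For components $D$ of $F_P$ put
\[
\ell_D(u)=\langle u,v_D\rangle-1+\frac1{\mu(D)},\qquad
\Psi_P=\min_{D}\ell_D,\qquad
h_D=\mu(D)(\ell_D-\Psi_P),
\]
and let $d=2+\sum_P\Psi_P$. Note that $\Psi_P(0)=-1+1/m_P$. The anti-canonical moment polytope is
\[
\Box=\{u\in M_\RR\mid d(u)\geq0,\ \langle u,\rho\rangle\geq-1\text{ for all }\rho\}.
\]
It contains $0$ in its interior, and $d$ is the Duistermaat-Heckman function. The moment polytope of $D$ is $\Box_D=\Box\cap\{h_D=0\}$.

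Rational sections of $-jK_X$ of weight $ju$ correspond to rational sections $\vartheta$ of $-jK_{\PP^1}$. With $n_P=\ord_P\vartheta+j\Psi_P(u)$, the order of such a section along a component $D$ of $F_P$ is
\begin{equation}\label{eq:sec}
jh_D(u)+\mu(D)n_P.
\end{equation}
We have $\sum_Pn_P=jd(u)$, and all $n_P$ are non-negative if the section is regular.

\begin{example}[The fourfold]\label{ex:four}
Let $Q^4=\{x_1y_1+x_2y_2+x_3y_3=0\}\subset\PP^5$. The coordinates $x_i,y_i$ have weights $\pm\eps_i$, where $\eps_i$ always denotes a unit vector. Blow up the coordinate points of $x_1$ and $y_1$, and then the strict transform of the surface $\{x_3=y_3=0\}$. Call the result $X$ and the exceptional divisors $E_+,E_-,E$. The classes $H$, $H-E_+-E_-$ and $H-E_+-E_--E$ embed $X$ into $Q^4\times\PP^3\times\PP^1$. Their sum with coefficients $1,2,1$ is $4H-3E_+-3E_--E=-K_X$. Hence $X$ is Fano. Its non-trivial members $F_1,F_2,F_3$ come from the monomials $x_iy_i$, and $E$ has multiplicity two in $F_3$. So the type is $(2,1,1)$.

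Sections of $-jK_X$ are forms of degree $4j$ on $Q^4$ vanishing to order $3j$ at the two points and to order $j$ along the surface. A form of weight $ju$ is a monomial of degree $j\sum|u_i|$ times a binary form in the $x_iy_i$. The conditions at the points mean $|u_1|\leq1$. The condition along the surface means that $x_3y_3$ divides the binary form at least $j(1-|u_3|)/2$ times. Therefore, up to linear functions with sum zero,
\[
\Psi_1=-\tfrac12|u_1|,\qquad\Psi_2=-\tfrac12|u_2|,\qquad\Psi_3=-\tfrac12\max(1,|u_3|),
\]
and $\Box=\{d\geq0,\ |u_1|\leq1\}$. For $Q^4$ itself we get $\Psi_i=-\frac12|u_i|$ and $\Box=\{d\geq0\}$.
\end{example}

\subsection*{Fixed points}
Let $p$ be a fixed point. Choose semi-invariant rational functions $z_1,\dots,z_n$ which are local coordinates at $p$. Their weights $\alpha_k$ generate $M$, and the moment image of $p$ is $u_p=-\sum\alpha_k$. For a function on $\Box$ we abbreviate its value at $u_p$ by $d(p)$, $h_D(p)$ and so on. We call $h_D(p)$ the \emph{height} of $D$.

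The relations between the $\alpha_k$ are generated by a primitive vector $a-b$, where $a,b\in\ZZ_{\geq0}^n$ have disjoint supports and $a\neq0$. There are two cases, cf.\ the smoothness criterion in \cite[Section~2]{Su}. If $b=0$, then $\pi$ is regular at $p$, and the member through $p$ is locally $\{z^a=0\}$. If $b\neq0$, then the $\alpha_k$ lie in an open half-space, and we take for $z$ linear coordinates on the open Bia{\l}ynicki-Birula cell $\CC^n$ of $p$. In this case $\pi=z^a/z^b$, and $p$ is a \emph{base point} of the pencil. We call $\{z^a=0\}$ and $\{z^b=0\}$ the \emph{coordinate members}.

If $\alpha_k\neq0$, the $k$-th coordinate axis closes up to an invariant curve $C_k$ with a second fixed point $p_k$. Then
\[
u_{p_k}=u_p+\lambda_k\alpha_k,\qquad\lambda_k=-K_X\cdot C_k\geq1.
\]
For a component $D$ of a member we put $\nu(D)=(\ord_Dz_k)_k\in\ZZ^n$. For vectors, $|\cdot|$ denotes the sum of the entries. We say that $F_P$ \emph{splits} at $p$ if the multiplicities of its components through $p$ add up to at least two.

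\begin{lemma}\label{lem:fix}
Let $p$ be a fixed point and $D$ a component of $F_P$.
\begin{enumerate}
\item If $p\in F_P$, then $\Psi_P(p)$ and $h_D(p)$ are integers, and $h_D(p)=0$ if and only if $p\in D$.
\item The point $p$ is a base point if and only if $d(p)=0$.
\item At a base point only the coordinate members can split. In particular, three members never split at the same point.
\item If $p$ is a base point and $F_P$ is not a coordinate member, then $a\cdot\nu(D)=b\cdot\nu(D)$ and $|\nu(D)|=1-\mu(D)-h_D(p)$. If moreover $p\in D$, then $\nu(D)=0$.
\item If $C_k$ lies in the base locus, then $\nu_k(D)\geq-h_D(p)$. If moreover $h_D(p)=1$ and $\nu_k(D)<0$, then $p_k\in D$ and $F_P$ splits at $p_k$.
\item If $z^a$ and $z^b$ both involve at least two variables, then every invariant curve through $p$ is an axis and lies in the base locus.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\in F_P$ and apply \eqref{eq:sec} to $\partial_1\wedge\dots\wedge\partial_n$. A component through $p$ has height zero, and the section has order zero along it. So $n_P=0$. This shows that $\Psi_P(p)\in\ZZ$ and
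\begin{equation}\label{eq:height}
h_D(p)=\ord_D(\partial_1\wedge\dots\wedge\partial_n).
\end{equation}
Now take a regular semi-invariant section $s$ of some $-jK_X$ with $s(p)\neq0$. It also has $n_P=0$. If $h_D(p)=0$, then $D$ meets the affine variety $X_s=\{s\neq0\}$, and invariant regular functions on $X_s$ take the same value on $D$ as at $p$. Such functions separate disjoint closed invariant sets, so $p\in D$. This proves (i).

At a base point all $n_P$ vanish, so $d(p)=0$. Conversely, if $d(p)=0$, then all $n_P$ vanish for $s$, and every member meets $X_s$. So the invariant regular functions on $X_s$ are constant, and every member contains $p$. This proves (ii).

A member other than the coordinate ones meets the cell in the prime divisor $\{z^a=cz^b\}$ with $c\neq0$. This gives (iii) and the last claim of (iv). The function $z^a/z^b$ is a unit along the components of such a member. The section $z_1\cdots z_n\,\partial_1\wedge\dots\wedge\partial_n$ corresponds to $\vartheta=\pi\partial_\pi$, so it has order $1-\mu(D)$ along them. Now (iv) follows from \eqref{eq:height}.

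For (v), choose a component $D'$ of $F_P$ containing $C_k$. Then $\ord_{D'}z_k=0$, so $\nu_k(D)=\mu(D)\langle\alpha_k,v_D-v_{D'}\rangle$ by \eqref{eq:ord}. Hence $h_D(p_k)=h_D(p)+\lambda_k\nu_k(D)$, which implies both claims. In (vi) the $\alpha_k$ are pairwise linearly independent, and both monomials vanish on every axis.
\end{proof}

\section{Stability}\label{sec:stab}
\subsection*{The criterion}
There is a unique $\xi\in N_\RR$ such that the measure $d(u)e^{\langle u,\xi\rangle}du$ on $\Box$ has barycenter $0$. It vanishes if and only if $F(X)=0$, see \cite{Su,CS}. Let $\EE$ denote the mean value for this measure and put $\tau_P=-\EE\Psi_P$. Then $\tau_P=0$ for trivial members, and
\begin{equation}\label{eq:tau}
\tau_P\geq1-\frac1{m_P},\qquad \EE d=2-\sum_P\tau_P,
\end{equation}
the first by Jensen's inequality. A point $P$ is \emph{admissible} if at most one member other than $F_P$ is multiple. The following is the criterion of \cite{IS} as formulated in \cite[Section~2]{CS}, after integrating out the last variable. It rests on \cite{DS,BW}.

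\begin{theorem}\label{thm:crit}
The manifold $X$ carries a K\"ahler-Ricci soliton if and only if
\[
\tau_P<\sum_{P'\neq P}\tau_{P'}\qquad\text{for every admissible }P.
\]
The soliton is K\"ahler-Einstein if and only if $\xi=0$. If $\xi=0$ and the opposite strict inequality holds for an admissible $P$, then $X$ is K-unstable.
\end{theorem}

\begin{example}[The fourfold, continued]\label{ex:unstable}
In Example~\ref{ex:four} both $\Box$ and $d$ are invariant under all sign changes. So $F(X)=0$, and we may integrate over the positive octant. Put $s=3-u_1\in[2,3]$ and $t=\max(1,u_3)-1$. Then
\[
2d=s-u_2-t,\qquad 2(\Psi_3-\Psi_1-\Psi_2)=(2-s)+(u_2-t).
\]
Fix $s$. The integral of $2d$ is $s^2/2$ over $u_3\leq1$ and $s^3/6$ over $u_3\geq1$. The corresponding integrals of $2d\cdot(u_2-t)$ are $s^3/6$ and $0$. Since
\begin{gather*}
\int_2^3\Bigl(\frac{s^2}2+\frac{s^3}6\Bigr)ds=\frac{47}8,\\
\int_2^3\Bigl((2-s)\Bigl(\frac{s^2}2+\frac{s^3}6\Bigr)+\frac{s^3}6\Bigr)ds
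=\int_2^3\Bigl(s^2-\frac{s^4}6\Bigr)ds=-\frac7{10},
\end{gather*}
we obtain $\tau_1+\tau_2-\tau_3=-\frac{14}{235}$. Hence $X$ is K-unstable and has no soliton.
\end{example}

\subsection*{Members with two components}
The next estimate does not depend on the dimension. It is an equality for the quadrics $Q$ and $Q^4$.

\begin{proposition}\label{prop:ball}
If $F_P=D+D'$ is reduced with two components, then $\tau_P\leq\frac12\EE d$.
\end{proposition}
\begin{proof}
Equip the convex polytope
\[
\{(u,t)\mid u\in\Box,\ -\Psi_P(u)\leq t\leq d(u)-\Psi_P(u)\}
\]
with the probability measure proportional to $e^{\langle u,\xi\rangle}du\,dt$. The functions $x=t+\ell_D(u)$ and $y=t+\ell_{D'}(u)$ are linear and non-negative on it. Their minimum $t+\Psi_P(u)$ has mean $\frac12\EE d$. Since $u$ has mean zero, $x$ and $y$ both have mean $\frac12\EE d+\tau_P$.

Let $\Phi(r_1,r_2)$ be the measure of $\{x\geq|r_1|,\ y\geq|r_2|\}$. This function is even, and it is log-concave by Pr\'ekopa's theorem. For an even log-concave function with finite positive integral, Ball \cite[Theorem~5]{Ba} proved that $\|r\|=\bigl(\int_0^\infty\Phi(sr)\,ds\bigr)^{-1}$ is a norm. The norms of $(1,0)$, $(0,1)$ and $(1,1)$ are the reciprocals of the means of $x$, $y$ and $\min(x,y)$. So the triangle inequality gives $\frac12\EE d+\tau_P\leq\EE d$.
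\end{proof}

\begin{corollary}\label{cor:ball}
Suppose that $F_0,F_1,F_2$ are the only non-trivial members, that $F_1$ and $F_2$ are reduced with two components each, and that $m_0\geq3$. Then $X$ has no soliton.
\end{corollary}
\begin{proof}
We have $\tau_1+\tau_2\leq\EE d=2-\tau_0-\tau_1-\tau_2$ and $\tau_0\geq\frac23$. Hence $\tau_1+\tau_2\leq\frac23\leq\tau_0$.
\end{proof}

\subsection*{Bundles}
Let $V\subset M_\RR$ be a rational subspace. On $\Box\cap V$ there is a unique probability measure with barycenter $0$ whose density is proportional to $d\cdot e^l$ with $l$ linear. For $V=0$ it is the point mass. Let $\tau_P^V$ be the mean of $-\Psi_P$ for this measure.

\begin{proposition}\label{prop:bundle}
There are Fano manifolds $X_k$ of complexity one, whose members have the same multiplicities as those of $X$, such that $\tau_P(X_k)\to\tau_P^V$ for all $P$ as $k\to\infty$. If $\Box$ and $d$ are invariant under $u\mapsto-u$, then $F(X_k)=0$.
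\end{proposition}

The $X_k$ are bundles with fibre $X$ over products of projective spaces. The proof is given in the appendix.

\section{Components of multiplicity at least three}\label{sec:mult}
A \emph{marking} selects in every member $F_P$ either one component of multiplicity $m_P$, with coefficient $c_D=1/m_P$, or a pair of components, with coefficients $c_D=\frac12$. A pair is allowed only if $F_P$ is reduced. Unmarked components have $c_D=0$. Put $e_P=\sum c_Dh_D\geq0$, the sum being over the components of $F_P$. Then $\Psi_P+e_P=\sum c_D\mu(D)\ell_D$ is affine, and $e_P(0)=0$.

\begin{proposition}\label{prop:one}
At most one member has $m_P\geq3$.
\end{proposition}
\begin{proof}
Suppose that $F_0$ and $F_1$ both do; in this proof we do not assume $m_0\geq m_1$. Let $F_2$ be a third non-trivial member. Mark a pair $R,R'$ in $F_2$ if it is reduced, and single components everywhere else. Let $D_0,D_1$ be the marked components of $F_0,F_1$.

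The function $G=d+\sum_Pe_P$ is affine. Call a fixed point $p$ \emph{special} if $u_p$ is a vertex of $\Box$ at which $G$ is minimal, and let $p$ be special. By \eqref{eq:ord}, the slopes of $G$ in the directions $\alpha_k$ are the entries of $x=\sum_Dc_D\nu(D)$. So $x\geq0$. From $G(0)-G(p)=|x|$ we get
\begin{equation}\label{eq:kappa}
d(p)+\sum_P\kappa_P=2-|x|,\qquad\text{where }\kappa_P=1-\frac1{m_P}+e_P(p).
\end{equation}
Note that $\kappa_0,\kappa_1\geq\frac23$.

The point $p$ is a base point. Indeed, the $\alpha_k$ lie in a pointed cone, so $b=0$ would force $a=\eps_k$ for some $k$. Then $p$ would lie on a curve of fixed points meeting every member. Lemma~\ref{lem:fix}(i),(ii) would give $d(p)\geq1$, contradicting \eqref{eq:kappa}.

A multiple member has $\kappa_P\geq1$ unless its marked component contains $p$, in which case it splits. If there were a third multiple member, one of the three would not split, and $\sum\kappa_P\geq\frac{13}6$. So all further members are reduced. By \eqref{eq:kappa} we have $\kappa_2\in\{0,\frac12\}$, and the marked components of the members other than $F_0,F_1,F_2$ contain $p$.

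Suppose $\kappa_2=\frac12$, with $p\in R'$ and $h_R(p)=1$. Then $\kappa_0,\kappa_1<1$, so we may take $D_0=\{z_1=0\}$ and $D_1=\{z_2=0\}$. Thus $x=\eps_1/m_0+\eps_2/m_1+\nu(R)/2$. Since $|\nu(R)|=-1$, the vector $x$ has a negative entry, which is absurd.

So $\kappa_2=0$ at every special point. If $G$ were constant, then $\ell_R$ and $\ell_{R'}$ would agree at all vertices of $\Box$, which is impossible. Hence $|x|>0$. As $F_2$ splits, we may assume that $F_0$ does not. Then $\kappa_0\geq1$, so $\kappa_1<1$ and $p\in D_1$. Let $R,R',D_1$ be given by $z_1,z_2,z_3$, and put $\nu=\nu(D_0)$, $h=h_{D_0}(p)$ and $t=m_0/m_1$. We have
\[
x=\frac{\eps_1+\eps_2}2+\frac{\eps_3}{m_1}+\frac{\nu}{m_0}\geq0.
\]
So $\nu_3\geq-\lfloor t\rfloor$ and $\nu_k\geq0$ for $k\geq4$. Also $\nu_1,\nu_2\geq-h$ by Lemma~\ref{lem:fix}(v), and $\kappa_0+\kappa_1<2$ means $h\leq\lceil t\rceil$. Now $|\nu|=1-m_0-h$ yields
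\[
m_0-1\leq h+\lfloor t\rfloor\leq\lceil t\rceil+\lfloor t\rfloor.
\]
For $m_0,m_1\geq3$ this is possible only if $m_1=3$ and $m_0\in\{3,4\}$, and then with equality throughout. So $\nu=(-h,-h,-1,0,\dots,0)$. But then $a\cdot\nu=b\cdot\nu$ reads $2h=3$.
\end{proof}

\subsection*{Descending along curves}
For the rest of this section, $F_0$ is a member with $m=m_0\geq3$. We only use markings for which at least two other members are multiple or have a marked pair. Put
\[
g=d+\sum_{P\neq0}e_P,\qquad\gamma=1-\sum_{P\neq0}\Bigl(1-\frac1{m_P}\Bigr),\qquad
Y=\sum_{D\not\subset F_0}c_D\ord_D.
\]
With $\bar v=\sum_{D\not\subset F_0}c_D\mu(D)v_D$ we have
\[
g(u)=\gamma+1+\Psi_0(u)+\langle u,\bar v\rangle,\qquad Y(f\chi^u)=-\ord_0f+\langle u,\bar v\rangle.
\]
So $g$ is concave and non-negative on $\Box$. By Proposition~\ref{prop:one}, $Y$ takes values in $\frac12\ZZ$.

Let $p$ be a fixed point at which $F_0$ splits. We may assume $F_0=\{z^a=0\}$ near $p$, and we put $\omega_k=Y(z_k)$. Then
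\begin{equation}\label{eq:omega}
a\cdot\omega-b\cdot\omega=-1,\qquad g(p)=\gamma-|\omega|,\qquad
g(p_k)=g(p)+\lambda_k\omega_k\ \text{ if }C_k\subset F_0.
\end{equation}
The first formula is $Y(z^a/z^b)=-1$. For the second, write $z_1\cdots z_n=f\chi^{-u_p}$. This function has order one along a component of $F_0$ through $p$, so $\ord_0f=1+\Psi_0(p)$. For the third, take a component $D\supset C_k$ of $F_0$. As $\ord_Dz_k=0$, we get $\omega_k=\langle\alpha_k,v_D+\bar v\rangle$.

\begin{lemma}\label{lem:descent}
If $F_0$ splits at the fixed point $p$, then $g(p)\geq\frac12$, and some $\omega_k$ is negative.
\end{lemma}
\begin{proof}
If $g(p)=0$, then $p$ is a base point at which two further members split. This is impossible, so $g(p)\geq\frac12$. If $\omega\geq0$, then $b\cdot\omega\geq1$. For the member $F_P=\{z^b=0\}$ this gives $|\omega|\geq1/m_P\geq\gamma$, that is, $g(p)\leq0$.
\end{proof}

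\begin{lemma}\label{lem:top}
Either $X$ has type $(3,2,1)$, or all members other than $F_0$ are reduced. In the second case, let $D\subset F_0$ have multiplicity $m$, and let $p$ minimize $g$ among the fixed points of $D$. Then one of the following holds.
\begin{itemize}
\item[(a)] We have $g(p)=\frac12$, and $p$ is a base point. After renumbering, $z^a=z_1^mz_2$, the coordinates $z_3,z_4$ define a marked pair, and $\omega_3=\omega_4=0$. Exactly one marked component $R\not\subset F_0$ misses $p$. It has height one, $\nu_2(R)=m-2$ and $\nu_3(R)=\nu_4(R)=-1$.
\item[(b)] We have $g(p)=1$. There is a component $E\ni p$ of $F_0$ of multiplicity $m-2$ such that $2Y=\ord_E-\ord_D$ on all semi-invariant functions.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $D=\{z_1=0\}$ and $p$ as in the statement, for the moment without any assumption on the other members. Then $\omega_k\geq0$ for $k\geq2$, so $w=-\omega_1\geq\frac12$ by Lemma~\ref{lem:descent}. Put $\sigma=\sum_{k\geq2}\omega_k$. By \eqref{eq:omega},
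\begin{equation}\label{eq:top}
\frac32\leq mw=1+\sum_{k\geq2}a_k\omega_k-b\cdot\omega.
\end{equation}
So we may assume that $a_2$ and $\omega_2$ are positive. Then $C_1\subset F_0$, and
\[
0\leq g(p_1)\leq g(p)-w=\gamma-\sigma.
\]
Hence $\frac12\leq\sigma\leq\gamma$. In particular, at most one other member is multiple.

If $\sigma=\gamma$, then $F_0$ does not split at $p_1$. So $z^a=z_1^mz_2$, and \eqref{eq:top} gives $mw\leq1+\gamma$. For $\gamma=\frac12$ this means $m=3$, and the type is $(3,2,1)$.

Now let $\gamma=1$, so that all other members are reduced. Then $d$ is an integer at every fixed point of $F_0$. Suppose $\sigma=1$. Then $w=\frac12$ and $g(p)=\frac12$. Moreover, $\omega_2=\frac m2-1+b\cdot\omega$ and $\omega_2+b\cdot\omega\leq1$, which forces $b\cdot\omega=0$. From $g(p)=\frac12$ we see that $d(p)=0$, that one component $R$ of a marked pair has height one, and that all other marked components outside $F_0$ contain $p$. So a second marked pair is given by coordinates $z_3,z_4$, and $2\omega=\eps_3+\eps_4+\nu(R)$. This is (a).

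If $\sigma=\frac12$, then $2mw=2+a_2<2m$. So $a_2=m-2$ and $2\omega=\eps_2-\eps_1$. Both sides of the identity in (b) depend only on $(u,\ord_0f)\in M\times\ZZ$, and the images of the $z_k$ generate this lattice. This gives (b).
\end{proof}

\subsection*{The reduced members}
\begin{proposition}\label{prop:two}
If $X$ has type $(m,1,1)$ with $m\geq3$, then there are exactly two non-trivial members besides $F_0$, and each of them has two components.
\end{proposition}
\begin{proof}
Let $D\subset F_0$ have multiplicity $m$. Recall that $d$ is an integer at the fixed points of $F_0$.

\emph{Step 1: there are only two further non-trivial members.} Otherwise mark pairs in three of them, and single components elsewhere. A fixed point of $F_0$ with $g\leq\frac12$ is then a base point at which two of these three members split. So Lemma~\ref{lem:top} yields a point $p$ as in (b). We have $g(p_1)\leq\frac12$, and Lemma~\ref{lem:fix}(vi), applied at $p_1$, shows that $p$ is a base point.

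At $p$ at most one of the three members splits, and $g(p)=1$. So their values $e_P(p)$ are $0,\frac12,\frac12$. Let $R,R'$ be the marked components of height one in the last two. If we unmark $R'$ and give its partner the coefficient one, we are in case (a), so $\nu_3(R)=\nu_4(R)=-1$. By symmetry the same holds for $R'$. Then $F_0$ and the members of $R$ and $R'$ all split at $p_3$, a contradiction.

\smallskip
Call the two members $F_1,F_2$, and suppose that $F_1$ has three distinct components $B_1,B_2,B_3$. Fix a pair $R,R'$ in $F_2$, and write $h_i=h_{B_i}$ and $\eta=h_R+h_{R'}$. Marking the pairs $B_i,B_j$ and $R,R'$ gives $Y_{ij}$ and $g_{ij}$, with
\[
2g_{ij}=2d+h_i+h_j+\eta.
\]

\emph{Step 2: let $p\in D$ be a fixed point with $g_{ij}(p)=1$. Then either $p$ is as in {\rm(b)} for this marking, or it is a base point lying on $B_i\cap B_j$ or on $R\cap R'$.} Indeed, if $p$ is not a minimum of $g_{ij}$ on $D$, then some axis in $D$ leads to a point $q$ as in (a). By Lemma~\ref{lem:fix}(vi) this curve is an axis at $q$ and lies in the base locus. It is neither the third nor the fourth axis at $q$, because $g_{ij}$ is constant along those. So it lies on both components of the marked pair through $q$.

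\emph{Step 3: no fixed point of $D$ is as in {\rm(b)} for two of the markings.} Suppose $2Y_{13}=\ord_E-\ord_D$ and $2Y_{23}=\ord_{E'}-\ord_D$ with $p\in D\cap E\cap E'$. Then
\begin{equation}\label{eq:swap}
\ord_{B_1}-\ord_{B_2}=\ord_E-\ord_{E'}.
\end{equation}
So $E\neq E'$. No fixed point lies on all of $E,E',B_1,B_2$, since they would be four distinct coordinate hyperplanes there.

The axis leaving $D$ at $p$ ends at a point $q\in E\cap E'$ with $g_{13}(q)=g_{23}(q)=\frac12$. This is a base point with $h_1=h_2$, hence with $h_1=h_2=1$ and $h_3=\eta=0$. From now on we use coordinates at $q$. The coordinate members are $F_0$ and $F_2$. By Lemma~\ref{lem:descent}, some axis leads to a point with $g_{13}=0$, where $F_0$ does not split. As $E$ and $E'$ have the same multiplicity, this forces $F_0=E+E'$ near $q$.

Let $\nu=\nu(B_1)$. For $k$ outside the supports of $a$ and $b$, both $F_0$ and $F_2$ split at $q_k$, so $\nu_k\geq0$ by Lemma~\ref{lem:fix}(iii),(v). Thus $-1=|\nu|\geq a\cdot\nu+b\cdot\nu=2b\cdot\nu$, and $\nu_k<0$ for some $k$ in the support of $b$. By \eqref{eq:swap} also $\nu_k(B_2)<0$. So $q_k$ lies on $E,E',B_1,B_2$, a contradiction.

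\emph{Step 4: the sum of the three markings.} Put
\[
S=2(g_{12}+g_{13}+g_{23})=6d+2(h_1+h_2+h_3)+3\eta,
\]
and let $p$ minimize $S$ among the fixed points of $D=\{z_1=0\}$. Let $\Omega$ be twice the sum of the three vectors $\omega$. Then $\Omega_k\geq0$ for $k\geq2$. Eliminating $\Omega_1$ from \eqref{eq:omega} gives
\begin{equation}\label{eq:budget}
0<S(p)=6+\frac6m-\sum_{k\geq2}\Bigl(1-\frac{a_k-b_k}m\Bigr)\Omega_k\leq8.
\end{equation}
If $p$ is a base point at which $F_1$ or $F_2$ splits, then
\[
\Omega=2\bigl(\nu(B_1)+\nu(B_2)+\nu(B_3)\bigr)+3\bigl(\nu(R)+\nu(R')\bigr).
\]
Number the $B_i$ so that $h=(h_1,h_2,h_3)$ is non-decreasing at $p$. We exclude five cases. In the first four, $p$ is a base point.
\begin{itemize}
\item $\eta=0$. The entries of $\Omega$ at the coordinates of $R$ and $R'$ are odd, so $S(p)\leq4+4/m<6$. As $F_1$ does not split, $h=(0,1,1)$. Then (a) applies to $g_{12}$ and to $g_{13}$. So these entries equal $3-2-2<0$, which is absurd.
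\item $h=(0,0,0)$. The entries of $\Omega$ at the coordinates of the $B_i$ are congruent to $2$ modulo $3$. So \eqref{eq:budget} gives $S(p)\leq0$.
\item $\eta=1$ and $h=(0,0,h_3)$ with $h_3\geq1$. Here (a) applies to $g_{12}$, and $\Omega_3,\Omega_4$ are odd. So $S(p)<6$, which means $h_3=1$ and $S(p)=5$. But then $\Omega_2\geq3(m-2)-2\geq1$ by Lemma~\ref{lem:fix}(v), and \eqref{eq:budget} gives $S(p)\leq3+5/m<5$.
\item $\eta=1$ and $h=(0,1,1)$. Here $g_{12}=g_{13}=1$, contradicting Steps 2 and 3.
\item $d=1$, $\eta=0$ and $h=(0,0,0)$. Again $g_{12}=g_{13}=1$, contradicting Steps 2 and 3.
\end{itemize}
By \eqref{eq:budget}, what remains is $h=(0,0,1)$ with $(d,\eta)=(0,2)$ or $(1,0)$. So $S(p)=8$, $m=3$, and $(2g_{12},2g_{13},2g_{23})=(2,3,3)$.

\emph{Step 5.} Step 4 shows that $S\geq8=S(0)$ on $\Box_D$ for every component $D$ of multiplicity $m$. These polytopes cover a neighbourhood of $0$. Since $S$ is concave, it is constant near $0$. So $\Psi_0$ is affine near $0$, the origin is interior to $\Box_D$, and $S=8$ on $\Box_D$.

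Now Step 4 applies to every fixed point of $D$. In particular $g_{12}\geq1$ on $\Box_D$. By (b), the set where $g_{12}=1$ is a facet of $\Box_D$. At its vertices $h_1=h_2=0$. So the non-zero linear function $\ell_{B_1}-\ell_{B_2}$ vanishes on a facet whose affine span misses the origin. This is the final contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We need two more Fano manifolds.

\begin{example}\label{ex:three}
Consider the toric $\PP^3$-bundle over $\PP^3$ with base coordinates $s_0,\dots,s_3$ of class $H$, a fibre coordinate $x$ of class $L$, and fibre coordinates $y,z,w$ of class $L-H$. Its nef cone is spanned by the base point free classes $H$ and $L$. The hypersurface
\[
s_0w^2+s_1z^2+xy=0
\]
is smooth, has anti-canonical class $2L+2H$, and inherits a torus action of complexity one. Let $X$ be its blow-up along the smooth subvariety $\{s_0=w=0\}$, with exceptional divisor $E$. The class $L+H-E$ is base point free, so $-K_X=(L+H)+(L+H-E)$ is ample. The three monomials define the non-trivial members $F_0,F_1,F_2$, and $E$ has multiplicity three in $F_0$. So $X$ has type $(3,2,1)$. The horizontal divisors are given by $s_2$ and $s_3$.

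Let $u$ be the weight of the rational function $x/(ys_2)$, and $V=\RR u$. By \eqref{eq:ord} we have, up to linear functions with sum zero,
\[
\Psi_0(tu)=-\tfrac23,\qquad\Psi_1(tu)=-\tfrac12,\qquad\Psi_2(tu)=-|t|.
\]
Thus $d(tu)=\frac56-|t|$. The horizontal divisors only impose $t\leq1$, so $\Box\cap V$ is given by $|t|\leq\frac56$. It follows that
\[
(\tau_0^V,\tau_1^V,\tau_2^V)=\bigl(\tfrac23,\tfrac12,\tfrac5{18}\bigr).
\]

Now replace $z$ by two fibre coordinates $x',y'$ of classes $L$ and $L-H$, and replace $s_1z^2$ by $x'y'$. The same blow-up has anti-canonical class $(2L+H)+(L+H-E)$. It is a Fano sixfold of type $(3,1,1)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take the fourfold of Examples~\ref{ex:four} and~\ref{ex:unstable} and multiply it by $\PP^{n-4}$. This changes neither the vanishing of the Futaki character nor the numbers $\tau_P$.

We turn to (ii). For type $(2,2,2)$ there is no admissible point, so Theorem~\ref{thm:crit} gives the first row. If the type is none of the five listed ones, then $m_0\geq3$. By Proposition~\ref{prop:one} and Lemma~\ref{lem:top} the type is then $(m_0,1,1)$, and Proposition~\ref{prop:two} and Corollary~\ref{cor:ball} exclude a soliton. Example~\ref{ex:three} shows that this case occurs.

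The threefolds 2.32, $Q$ and 2.29 have types $(1,1,1)$, $(2,1,1)$ and $(2,2,1)$, and they are K\"ahler-Einstein \cite{Su,IS}. Manifolds of these types with $F(X)=0$ and without a soliton are obtained as follows.
\begin{itemize}
\item For $(2,1,1)$ take the fourfold.
\item For $(1,1,1)$ apply Proposition~\ref{prop:bundle} to $Q^4$ and $V=\{u_1=u_2=0\}$. Here $\tau_3^V>0=\tau_1^V+\tau_2^V$, so $X_k$ has no soliton for large $k$.
\item For $(2,2,1)$ apply it to the threefold 2.29, the blow-up of $Q$ in a conic. As in Example~\ref{ex:four}, its functions $\Psi_0,\Psi_1,\Psi_2$ are $-\frac12\max(1,|u_1|)$, $-\frac12$ and $-\frac12|u_2|$, and $\Box=\{d\geq0\}$. For $V=\{u_2=0\}$ we get $\tau_0^V>\frac12=\tau_1^V+\tau_2^V$.
\end{itemize}

Finally, apply Proposition~\ref{prop:bundle} to the manifold of type $(3,2,1)$ from Example~\ref{ex:three}. The admissible points are those of $F_0$ and $F_1$. For the line $V$ considered there, $\frac23<\frac12+\frac5{18}$ and $\frac12<\frac23+\frac5{18}$. So $X_k$ carries a soliton for large $k$. For $V=0$ the limits are $(\frac23,\frac12,0)$, and $X_k$ carries no soliton for large $k$.
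\end{proof}

\appendix
\section{Concentrating the Duistermaat-Heckman measure}
\begin{proof}[Proof of Proposition~\ref{prop:bundle}]
Choose a basis $W\subset N$ of $V^\perp$ and an integer $q\geq1$ such that $|\langle u,w\rangle|<q+1$ for all $u\in\Box$ and $w\in W$. Let $w_1,\dots,w_r$ list each of the vectors $\pm w$, $w\in W$, exactly $k$ times. Put
\[
X_k=\bigl(X\times(\CC^{q+1}\setminus0)^r\bigr)\big/(\CC^*)^r.
\]
Here the $i$-th factor $\CC^*$ scales the $i$-th copy of $\CC^{q+1}$ and acts on $X$ through $-w_i$. This is a bundle over $(\PP^q)^r$ with fibre $X$. Its invariant prime divisors are those induced from $X$, with unchanged multiplicities, and the horizontal divisors lying over the coordinate hyperplanes.

For large $j$, the bundle $-jK_{X_k}$ is relatively very ample. Its direct image is a sum of line bundles of multidegrees $\bigl(j(q+1+\langle u,w_i\rangle)\bigr)_i$ with $u\in\Box$. All of these are ample, so $X_k$ is Fano.

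The moment polytope of $X_k$ projects onto $\Box$, and the functions $\Psi_P$ are pulled back from $\Box$. The fibre over $u$ is the product of the simplices
\[
\{t\in\RR^{q+1}\mid t_0,\dots,t_q\geq-1,\ t_0+\dots+t_q=\langle u,w_i\rangle\}.
\]
By uniqueness, the vector $\xi_k$ of $X_k$ is invariant under permuting the coordinates of each simplex, so it lies in $N_\RR$. Hence $\tau_P(X_k)$ is the mean of $-\Psi_P$ for the measure
\[
d(u)\,e^{\langle u,\xi_k\rangle}\prod_{w\in W}\Bigl(1-\frac{\langle u,w\rangle^2}{(q+1)^2}\Bigr)^{qk}du
\]
on $\Box$, and $\xi_k$ is the vector which minimizes its total mass. If $\Box$ and $d$ are centrally symmetric, then $\xi_k=0$.

Use linear coordinates $u=(u',u'')$ with $u''=(\langle u,w\rangle)_{w\in W}$, and extend $d$ by zero outside $\Box$. Substitute $u''=y/\sqrt k$ and $\xi=(\xi',\sqrt k\,\zeta)$. Up to a constant factor, the total mass becomes
\[
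Z_k(\xi',\zeta)=\int d\bigl(u',y/\sqrt k\bigr)\,e^{\langle u',\xi'\rangle+\langle y,\zeta\rangle}
\prod_{w\in W}\Bigl(1-\frac{y_w^2}{k(q+1)^2}\Bigr)^{qk}du'\,dy.
\]
On the support of the integrand the product is bounded by $\exp(-c\sum y_w^2)$ with $c=q/(q+1)^2$, and it converges to this function. By dominated convergence, the convex functions $Z_k$ converge pointwise, hence locally uniformly, to
\[
\int_{\Box\cap V}d(u',0)\,e^{\langle u',\xi'\rangle}du'\cdot\int e^{\langle y,\zeta\rangle-c\sum y_w^2}dy.
\]
This limit is strictly convex and proper, because $0$ is interior to $\Box$. So the minimizers of $Z_k$ converge to its minimizer, whose component $\xi'$ is the linear function $l$ in the definition of $\tau_P^V$. Inserting the factor $-\Psi_P$ into the integrals and using dominated convergence once more gives $\tau_P(X_k)\to\tau_P^V$.
\end{proof}

\begin{thebibliography}{CDFKM23}
\bibitem[AJL23]{AJL} V.~Apostolov, S.~Jubert and A.~Lahdili. Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics. \emph{Geom. Topol.} 27 (2023).
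\bibitem[Bal88]{Ba} K.~Ball. Logarithmically concave functions and sections of convex sets in $\RR^n$. \emph{Studia Math.} 88 (1988), 69--84.
\bibitem[BW14]{BW} R.~Berman and D.~Witt Nystr\"om. Complex optimal transport and the pluripotential theory of K\"ahler-Ricci solitons. arXiv:1401.8264.
\bibitem[CDFKM23]{CDFKM} I.~Cheltsov, T.~Duarte Guerreiro, K.~Fujita, I.~Krylov and J.~Martinez-Garcia. K-stability of Casagrande-Druel varieties. arXiv:2309.12522.
\bibitem[CPS19]{CPS} I.~Cheltsov, V.~Przyjalkowski and C.~Shramov. Fano threefolds with infinite automorphism groups. \emph{Izv. Math.} 83 (2019).
\bibitem[CS18]{CS} J.~Cable and H.~S\"u\ss. On the classification of K\"ahler-Ricci solitons on Gorenstein del Pezzo surfaces. \emph{Eur. J. Math.} 4 (2018).
\bibitem[Del19]{De1} T.~Delcroix. Examples of K-unstable Fano manifolds. arXiv:1911.08300.
\bibitem[Del24]{De2} T.~Delcroix. Weight sensitivity in K-stability of Fano varieties. arXiv:2411.07864.
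\bibitem[DS16]{DS} V.~Datar and G.~Sz\'ekelyhidi. K\"ahler-Einstein metrics along the smooth continuity method. \emph{Geom. Funct. Anal.} 26 (2016), 975--1010.
\bibitem[FHN18]{FHN} A.~Fahrner, J.~Hausen and M.~Nicolussi. Smooth projective varieties with a torus action of complexity 1 and Picard number 2. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018), 611--651.
\bibitem[HS10]{HS} J.~Hausen and H.~S\"u\ss. The Cox ring of an algebraic variety with torus action. \emph{Adv. Math.} 225 (2010), 977--1012.
\bibitem[IS17]{IS} N.~Ilten and H.~S\"u\ss. K-stability for Fano manifolds with torus action of complexity 1. \emph{Duke Math. J.} 166 (2017), 177--204.
\bibitem[Nil05]{Ni} B.~Nill. Gorenstein toric Fano varieties. \emph{Manuscripta Math.} 116 (2005), 183--210.
\bibitem[{\O}br07]{Ob} M.~\O bro. An algorithm for the classification of smooth Fano polytopes. arXiv:0704.0049.
\bibitem[PS11]{PS} L.~Petersen and H.~S\"u\ss. Torus invariant divisors. \emph{Israel J. Math.} 182 (2011).
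\bibitem[S\"u\ss14]{Su} H.~S\"u\ss. Fano threefolds with 2-torus action: a picture book. \emph{Doc. Math.} 19 (2014); corrected version arXiv:1308.2379.
\bibitem[WZ04]{WZ} X.-J.~Wang and X.~Zhu. K\"ahler-Ricci solitons on toric manifolds with positive first Chern class. \emph{Adv. Math.} 188 (2004), 87--103.
\end{thebibliography}
\end{document}
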